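# Bell-shaped Poisson kernels in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki proved that Poisson kernels of translation-invariant elliptic operators in the half-plane are bell-shaped. We treat the half-space $\mathbb R^d\times(0,\infty)$. For rotation-invariant operators and every $d$, the $k$-th power of the Laplacian of a smooth Poisson kernel changes sign on exactly $k$ spheres. This property characterises Poisson kernels up to limits. Along a line through its centre, the kernel is bell-shaped in the classical sense when $d$ is odd, but it can have arbitrarily many inflection points when $d$ is even. Without rotation invariance, even unimodality fails for every $d\ge2$. We also prove Kwaśnicki's density conjecture in the half-plane.

## 1. Introduction

### Previous results

A smooth function $f\ge0$ on $\mathbb R$, vanishing at infinity, is *bell-shaped* if $f^{(n)}$ changes sign exactly $n$ times for every $n$. A finite measure is *weakly bell-shaped* if all its convolutions with Gaussians are bell-shaped.

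Kwaśnicki [K1, Theorem 1.1] proved that the Poisson kernel of
$$
(a(dy)+b(y)^2dy)\,\partial_{xx}+2b(y)\,\partial_{xy}+\partial_{yy}\tag{1}
$$
in a half-plane or strip is weakly bell-shaped, and bell-shaped if it is smooth. This extended a theorem of Jedidi and Simon [JS] on hitting times, which rests on a factorisation of Yamazato [Y]. The weakly bell-shaped measures on $\mathbb R$ were characterised by Kwaśnicki and Simon [KS].

Recently, Kwaśnicki [K2] proved a converse: every weakly bell-shaped distribution on $\mathbb R$ is a hitting distribution if one-sided barriers are allowed. For the operators (1) themselves, he conjectured that Poisson kernels are dense among bell-shaped distributions, pointwise and in total variation [K1, Remark 1.2]. See [W] for planar lattice walks.

All these results concern a one-dimensional boundary, and I know of no counterpart in higher dimensions. Section 1.1 of [K1] remarks that, for rotation-invariant operators in the half-space, not even unimodality had been proved.

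### Setting

A *string* is a locally finite measure $a\ge0$ on $[0,R)$, where $0<R\le\infty$. The normal form of an elliptic operator on $\mathbb R^d\times(0,R)$ invariant under the isometries of $\mathbb R^d$ is [KM]
$$
L=\partial_{yy}+a(dy)\Delta_x.\tag{2}
$$
For $\lambda\ge0$, let $\varphi(\lambda,\cdot)$ be the bounded solution of $\varphi''=\lambda\varphi a$ with $\varphi(\lambda,0)=1$, and with $\varphi(\lambda,R^-)=0$ if $R<\infty$. The Poisson kernel $P_y$ is the measure on $\mathbb R^d$ with Fourier transform $\varphi(|\xi|^2,y)$.

Call $L$ *tame* if $R=\infty$ and $a$ has a smooth positive density, equal to $1$ outside a compact subset of $(0,\infty)$. A tame operator is uniformly elliptic and equals the Laplacian outside a slab.

**Definition.** A nonzero, smooth, integrable, radial function $f\ge0$ on $\mathbb R^d$ is *bell-shaped* if, for every $k\ge0$, $\Delta^kf$ changes sign exactly $k$ times as a function of $|x|\in(0,\infty)$. A finite radial measure is *weakly bell-shaped* if its convolution with the heat kernel is bell-shaped at every positive time.

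For even integrable functions on $\mathbb R$, this agrees with the classical definition (see the remark after Proposition 5).

Let $\mathcal B$ be the class of functions
$$
\phi(\lambda)=e^{-\tau\lambda}\prod_{j\ge1}\frac1{1+\alpha_j\lambda}\int_{[0,\infty)}\frac{\sigma(ds)}{1+s\lambda},\qquad\lambda\ge0,\tag{3}
$$
where $\tau,\alpha_j\ge0$, $\sum\alpha_j<\infty$, and $\sigma$ is a nonzero finite positive measure. The case $\sigma=\delta_0$ corresponds to Hirschman's variation-diminishing radial kernels [H].

### New results

**Theorem A (all dimensions).** Let $d\ge1$, let $L$ be any operator (2), and let $0<y<R$. Then $P_y$ is weakly bell-shaped. It has a smooth density if and only if $a|_{(0,y)}$ is not a finite sum of atoms.

In that case $P_y$ is bell-shaped. More generally, for every nonzero homogeneous harmonic polynomial $H$ and every $k\ge0$,
$$
H(\nabla)\Delta^kP_y(x)=H(x)\,Q(|x|),
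$$
where $Q$ has exactly $k$ zeros in $(0,\infty)$, all simple.

The operators $H(\nabla)\Delta^k$ span all differential operators with constant coefficients. For $d=1$ they are the multiples of $(d/dx)^n$.

**Theorem B (converse).** For a radial probability measure $\mu$ on $\mathbb R^d$, the following are equivalent:

- (a) $\mu$ is weakly bell-shaped;
- (b) $\hat\mu(\xi)=\phi(|\xi|^2)$ for some $\phi\in\mathcal B$;
- (c) $\mu$ is a weak limit of Poisson kernels of tame operators.

Every bell-shaped radial probability density is a limit, uniformly and in $L^1$, of Poisson kernels of operators (2). Every bell-shaped probability density on $\mathbb R$, even or not, is such a limit of Poisson kernels of operators (1).

The last sentence is the conjecture of [K1].

For the next theorem, identify an affine subspace $V\subset\mathbb R^d$ with $\mathbb R^m$ by placing the origin at the point of $V$ nearest to $0$. Then $P_y|_V$ is radial.

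**Theorem C (parity).** Let $V\subset\mathbb R^d$ be an affine subspace of dimension $m$, where $1\le m<d$.

1. If $0\in V$ and $d-m$ is even, then $P_y|_V$ is bell-shaped for every smooth Poisson kernel of an operator (2).
2. In every other case, and for every $N$, there are a tame $L$ and $y>0$ such that $\Delta_V(P_y|_V)$ changes sign at least $N$ times along a ray.

Thus, for a unit vector $e$, the profile $s\mapsto P_y(se)$ of a smooth kernel is always bell-shaped when $d$ is odd. When $d$ is even, it is unimodal by Theorem A, but there is no bound on its number of inflection points.

For $d=1$, Theorem A covers the symmetric case of [K1]. The last theorem shows that the non-symmetric case does not extend to higher dimensions.

**Theorem D (symmetry is needed).** For every $d\ge2$ and every $N$, there is a uniformly elliptic operator
$$
\partial_{yy}+\sum_{i=1}^da_i(y)\partial_{x_i}^2+b(y)\partial_{x_1}
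$$
in the half-space, with smooth bounded coefficients, whose Poisson kernel at some height has at least $N$ strict local maxima.

## 2. Preliminaries

### Gaussian mixtures

Put $g_t^d(u)=(4\pi t)^{-d/2}e^{-u/4t}$. Let $G_t(x)=g_t^d(|x|^2)$ be the heat kernel, with $G_0=\delta_0$.

Every $\phi\in\mathcal B$ is the Laplace transform of a finite measure $h$ on $[0,\infty)$, and we then also write $h\in\mathcal B$. The measure $\mu_h^d=\int G_t\,h(dt)$ has Fourier transform $\phi(|\xi|^2)$. For $u>0$, set
$$
q_{d,k}(u)=\int_{(0,\infty)}\partial_t^kg_t^d(u)\,h(dt).
$$
The integrand is $t^{-d/2-k}e^{-u/4t}$ times a polynomial in $u/t$, so it vanishes as $t\to0$ and as $t\to\infty$. Consequently:

- $q_{d,k}$ is real analytic and is $O(u^{-d/2-k})$;
- $\Delta^k\mu_h^d=q_{d,k}(|x|^2)$ away from the origin;
- for fixed $u$, $q_{d,k}(u)$ is continuous under weak convergence of $h$.

Since $\partial_ug_t^d=-\pi g_t^{d+2}$, we also have
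$$
q_{d,k}'=-\pi q_{d+2,k}.\tag{4}
$$

### Known facts

**(F1) Krein's theorem** ([KM, Theorem 3.1], [SSV, Chapter 15]). The function
$$
\psi(\lambda)=-\partial_y\varphi(\lambda,0^+)+\lambda a(\{0\})
$$
is a complete Bernstein function with $\psi(0)=1/R$, and every complete Bernstein function arises from a string.

Also, a nonzero function is a complete Bernstein function exactly when its reciprocal is a Stieltjes function [SSV, Theorem 7.3]. The nonzero bounded Stieltjes functions are the integrals appearing in (3).

**(F2) Factorisation** ([Y], [K1, Section 3]). We have $\varphi(\cdot,y)\in\mathcal B$ with $\tau=0$. The nonzero $\alpha_j$ are the reciprocals of the Dirichlet eigenvalues of the string on $(0,y)$. There are infinitely many of them exactly when $a|_{(0,y)}$ is not a finite sum of atoms.

We recall the argument. The solution with $D(0)=0$ and $D'(0)=1$ satisfies $D(\lambda,y)=y\prod(1+\alpha_j\lambda)$. The Wronskian identity gives $1/(D\varphi)=D'/D-\varphi'/\varphi$. By (F1), applied on each side of $y$, this is a complete Bernstein function bounded below by $1/y$.

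**(F3) Feynman–Kac formula.** Let $R=\infty$. Let $Y$ be Brownian motion started at $y$, let $T_z$ be its hitting time of $z$, and let $\ell$ be its occupation density up to $T_0$. Then
$$
\varphi(\lambda,y)=\mathbb E e^{-\lambda A},\qquad A=\tfrac12\int\ell\,da.
$$
Almost surely, $\ell$ is continuous with compact support in $[0,\infty)$.

**(F4) Descartes–Laguerre rule** ([PS, Part V, Chapter 1]). Let $\nu$ be a nonzero real measure that is finitely supported or has a continuous density on an interval. If $\nu$ has at most $k$ sign changes, then $\int e^{-us}\nu(ds)$ has at most $k$ zeros, counted with multiplicity, in its open interval of absolute convergence.

### Two lemmas

**Lemma 1.** Suppose that $\phi_n\in\mathcal B$, $\sup_n\phi_n(0)<\infty$, and $\phi_n\to\phi\not\equiv0$ pointwise on $(0,\infty)$. Then $\phi$, extended continuously to $0$, belongs to $\mathcal B$.

*Proof.* Write $\phi_n=S_n/E_n$, where $S_n$ is the integral in (3), and put $c_n=\tau_n+\sum_j\alpha_{n,j}$. We have $S_n\le\phi_n(0)$ and $E_n(\lambda)\ge1+c_n\lambda$. Evaluating at a point where $\phi>0$ shows that $c_n$ is bounded.

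Arrange $\alpha_{n,j}$ in decreasing order in $j$, so that $\alpha_{n,j}\le c_n/j$. Along a subsequence, $c_n\to c$, $\alpha_{n,j}\to\alpha_j$ for all $j$, and $\sigma_n\to\sigma$ vaguely on $[0,\infty)$. Then $S_n(\lambda)\to\int(1+s\lambda)^{-1}\sigma(ds)$ for $\lambda>0$. In
$$
\log E_n(\lambda)=c_n\lambda-\sum_j\bigl(\alpha_{n,j}\lambda-\log(1+\alpha_{n,j}\lambda)\bigr),
$$
the terms are $O(j^{-2})$ uniformly in $n$. Passing to the limit gives (3) with $\tau=c-\sum\alpha_j$, which is nonnegative by Fatou's lemma. ∎

Write $(z)_k=z(z+1)\cdots(z+k-1)$ and $\omega_k=\Delta^k|x|^{2k}=4^kk!\,(d/2)_k$.

**Lemma 2.** Let $f$ be smooth, radial and integrable, with $\int f>0$. Suppose that $\Delta^kf$ changes sign finitely often. Then
$$
\int v\,\Delta^kf=\int f\,\Delta^kv\tag{5}
$$
for every smooth $v$ satisfying $|\partial^\beta v|\le C(1+|x|)^{2k-|\beta|}$ for $|\beta|\le2k$. Moreover, $\Delta^kf$ changes sign at least $k$ times.

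*Proof.* Let $\chi_n(x)=\chi(x/n)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near $0$. Identity (5) holds for $\chi_nv$. The functions $\Delta^k(\chi_nv)$ are uniformly bounded and converge pointwise to $\Delta^kv$.

First take $v=1+|x|^{2k}$. Since $\Delta^kf$ has constant sign near infinity, Fatou's lemma gives $(1+|x|^{2k})\Delta^kf\in L^1$. Dominated convergence now gives (5) in general.

If $\Delta^kf$ had $p<k$ sign changes, some polynomial $\Pi$ of degree $p$ would make $\Pi(|x|^2)\Delta^kf$ of constant sign. Its integral is zero by (5), so $\Delta^kf\equiv0$. This contradicts $\int|x|^{2k}\Delta^kf=\omega_k\int f>0$. ∎

## 3. Proof of Theorem A

**Proposition 3.** If $h\in\mathcal B$ is not concentrated at $0$, then each $q_{d,k}$ has at most $k$ zeros in $(0,\infty)$, counted with multiplicity.

*Proof. Step 1: rational transforms.* The bound on the zeros of $h^{(k)}$ in this step is a finite version of the result of [JS]. Suppose that
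$$
\phi(\lambda)=\prod_{j=1}^n\frac1{\lambda+p_j}\sum_{i=1}^M\frac{w_i}{\lambda+s_i},\qquad n\ge k,\quad w_i>0,\tag{6}
$$
where all $p_j,s_i$ are positive and distinct. Then $h$ has density $h(t)=\sum_sc_se^{-st}$, with $s$ ranging over the $p_j$ and the $s_i$.

The $p_j$ divide $(0,\infty)$ into $n+1$ intervals, on which $\prod_j(p_j-s)$ has alternating signs. The coefficient $c_{s_i}=w_i/\prod_j(p_j-s_i)$ has the sign of the interval containing $s_i$. Attach each $p_j$ to an adjacent interval whose sign is compatible with $c_{p_j}$. This shows that $(c_s)$ has at most $n$ sign changes.

By (F4), the exponential sum $h^{(k)}$ has at most $n$ real zeros. Since $\phi(\lambda)=O(\lambda^{-n-1})$, the sum $h$ vanishes to order $n$ at $0$, and $h^{(k)}$ vanishes there to order $n-k$. Hence $h^{(k)}$ has at most $k$ positive zeros. Integration by parts gives
$$
q_{d,k}(u)=(-1)^k\int_0^\infty(4\pi t)^{-d/2}e^{-u/4t}h^{(k)}(t)\,dt.
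$$
By (F4) in the variable $1/(4t)$, this function has at most $k$ zeros.

*Step 2: limits.* Every $\phi\in\mathcal B$ is a pointwise limit on $[0,\infty)$ of functions (6). To see this, truncate the product, replace $e^{-\tau\lambda}$ by $(1+(\tau+1/n)\lambda/n)^{-n}$, approximate $\sigma$ by finitely many atoms in $(0,\infty)$, and perturb the poles to make them distinct. The corresponding measures converge weakly to $h$. Therefore $q_{d,k}$ has at most $k$ sign changes, for every $d$ and $k$.

*Step 3: multiplicities.* By scaling, $\int|x|^{2k}|\Delta^kG_t|\,dx$ does not depend on $t$. Fubini's theorem gives
$$
\int|x|^{2k}q_{d,k}(|x|^2)\,dx=\omega_k\,h((0,\infty))>0,
$$
so no $q_{d,k}$ vanishes identically.

Suppose that $q=q_{d,k}$ vanishes to order at least $m_i\ge1$ at points $u_1<\dots<u_p$, where $\sum m_i=k+1$. Since $q$ is analytic and tends to $0$ at infinity, $q'$ changes sign in each of the $p$ intervals $(u_1,u_2),\dots,(u_p,\infty)$. It also vanishes to order at least $m_i-1$ at $u_i$.

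If every $m_i$ equals $1$, then by (4), $q_{d+2,k}$ has at least $k+1$ sign changes, contradicting Step 2. Otherwise $q_{d+2,k}$ satisfies the same hypothesis as $q$, with a smaller value of $\max m_i$. Induction finishes the proof. ∎

Call $\phi$ *rapidly decreasing* if $\phi(\lambda)=O(\lambda^{-n})$ at infinity for every $n$. The integral in (3) is bounded below by a positive multiple of $1/\lambda$ for $\lambda\ge1$. Hence $\phi\in\mathcal B$ is rapidly decreasing exactly when $\tau>0$ or infinitely many $\alpha_j$ are nonzero.

**Corollary 4.** Let $h\in\mathcal B$. Then $\mu_h^d$ is weakly bell-shaped. It has a smooth density $f$ if and only if $\phi$ is rapidly decreasing. In that case $H(\nabla)\Delta^kf$ has the form stated in Theorem A.

*Proof.* Rapid decrease gives smoothness by Fourier inversion. Conversely, if $f$ is smooth, then
$$
(2\pi)^{-d}\int|\xi|^{2k}e^{-t|\xi|^2}\phi(|\xi|^2)\,d\xi=(-\Delta)^k(f*G_t)(0)
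$$
has a finite limit as $t\to0$, for every $k$. Since $\phi$ is positive and nonincreasing, it is rapidly decreasing.

Suppose now that $\phi$ is rapidly decreasing. Then $\mu_h^d$ is smooth in every dimension. By Proposition 3 and Lemma 2, every $q_{d,k}$ has exactly $k$ zeros, all simple. For $H$ harmonic and homogeneous of degree $n$, Hobson's formula reads $H(\nabla)F(|x|^2)=2^nH(x)F^{(n)}(|x|^2)$. With (4), it gives
$$
H(\nabla)\Delta^kf(x)=(-2\pi)^nH(x)\,q_{d+2n,k}(|x|^2).
$$
Finally, for arbitrary $\phi\in\mathcal B$, apply this to $e^{-t\lambda}\phi(\lambda)$ to see that $\mu_h^d$ is weakly bell-shaped. ∎

Theorem A follows from Corollary 4 and (F2).

## 4. Proof of Theorem B

Corollary 4 gives (b)⇒(a). Lemma 1 and (F2) give (c)⇒(b).

### From sign changes to the Fourier transform

We adapt the one-dimensional argument of [KS], replacing Post's inversion formula by a radial analogue.

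**Proposition 5.** If $f$ is a bell-shaped radial function on $\mathbb R^d$, then $\hat f(\xi)=\phi(|\xi|^2)$ with $\phi\in\mathcal B$.

*Proof.* Assume $\int f=1$, and define $\phi$ by the stated identity. For $k\ge1$, choose $u_{k,1},\dots,u_{k,k}>0$ so that $\Pi_k(|x|^2)\Delta^kf$ has constant sign, where $\Pi_k(u)=\prod_j(u-u_{k,j})$. By (5),
$$
\rho_k(x)=\omega_k^{-1}\Pi_k(|x|^2)\Delta^kf(x)
$$
has integral $1$. It is therefore a probability density.

Fix $\lambda>0$ and put $w=4k^2/\lambda$. The polynomial $(\Pi_k(u)-\Pi_k(-w))/(u+w)$ has degree $k-1$. Two applications of (5) therefore give
$$
\omega_k\int\frac{\rho_k(x)}{w+|x|^2}\,dx=\Pi_k(-w)\int f(x)\,\Delta^k\frac1{w+|x|^2}\,dx.
$$
Define $\Omega_k(x)=\omega_k^{-1}w^{k+1}(-\Delta)^k(w+|x|^2)^{-1}$. The last identity becomes
$$
\int f\,\Omega_k=\prod_{j=1}^k\Bigl(1+\frac{\lambda u_{k,j}}{4k^2}\Bigr)^{-1}\int\frac{\rho_k(x)\,dx}{1+\lambda|x|^2/(4k^2)}=:\phi_k(\lambda).
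$$
Clearly $\phi_k\in\mathcal B$ and $\phi_k(0)=1$.

We now find the limit of $\Omega_k$. Expand $(w+|x|^2)^{-1}$ in a geometric series and use $\Delta|x|^{2n}=4n(n-1+d/2)|x|^{2n-2}$. For $|x|^2<w$, this gives
$$
\Omega_k(x)=\sum_{j\ge0}\frac{(k+1)_j(k+d/2)_j}{j!\,(d/2)_j}\Bigl(-\frac{\lambda|x|^2}{4k^2}\Bigr)^j.
$$
The ratio of consecutive terms has modulus
$$
\Bigl(\frac1k+\frac1{j+1}\Bigr)\Bigl(\frac1k+\frac1{j+d/2}\Bigr)\frac{\lambda|x|^2}4.
$$
For fixed $x$, this is at most $1/2$ once $j$ and $k$ are both large. We may thus pass to the limit term by term:
$$
\Omega_k(x)\longrightarrow\sum_{j\ge0}\frac{(-\lambda|x|^2/4)^j}{j!\,(d/2)_j}.
$$
The right side is the mean of $e^{i\xi\cdot x}$ over the sphere $|\xi|^2=\lambda$.

Since $(w+|x|^2)^{-1}=\int_0^\infty e^{-sw}e^{-s|x|^2}ds$, and each $(-\Delta)^ke^{-s|x|^2}$ is positive definite, $\Omega_k$ is positive definite. Hence $|\Omega_k|\le\Omega_k(0)=1$ on all of $\mathbb R^d$. Dominated convergence gives $\phi_k(\lambda)\to\phi(\lambda)$, and Lemma 1 applies. ∎

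If $\mu$ is weakly bell-shaped, Proposition 5 gives $e^{-t\lambda}\phi(\lambda)\in\mathcal B$ for every $t>0$. Letting $t\to0$ and using Lemma 1 proves (a)⇒(b).

*Remark.* Let $d=1$. Proposition 5 and Corollary 4, with $H=1$ and $H=x$, show that a function bell-shaped in our radial sense is bell-shaped in the classical sense. For even integrable functions the converse is immediate.

### Approximation by Poisson kernels

The thin layers below imitate the one-sided barriers of [K2] without leaving the original class of operators. The realisation of the Stieltjes factor follows [K2, Section 3].

**Proposition 6.** Every probability measure $h\in\mathcal B$ is a weak limit of measures with Laplace transforms $\varphi_n(\cdot,y_n)$ coming from tame operators. In particular, (b)⇒(c).

*Proof.* Let $\mathcal P$ be the weak closure, among probability measures, of the laws of $A$ in (F3), over all strings with $R=\infty$ and all $y>0$. We identify these measures with their Laplace transforms.

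Every such string $a$ is a vague limit on $[0,\infty)$ of tame strings $a_n$, by truncation and smoothing. Then $\int\ell\,da_n\to\int\ell\,da$ almost surely. So the laws from tame strings are dense in $\mathcal P$, and it suffices to show $h\in\mathcal P$.

Take a string with data $\varphi,\psi$. Translate it upwards by $\varepsilon$, leave $[0,\varepsilon)$ empty, and add an atom of mass $\alpha/\varepsilon$ at $\varepsilon$. The new solution $\tilde\varphi$ is affine on $[0,\varepsilon]$, with logarithmic derivative $-\psi-\alpha\lambda/\varepsilon$ at $\varepsilon^-$. Therefore
$$
\tilde\varphi(\lambda,y+\varepsilon)=\frac{\varphi(\lambda,y)}{1+\alpha\lambda+\varepsilon\psi(\lambda)},\qquad y\ge0.\tag{7}
$$

Let $S$ be the integral factor of $\phi$ in (3), so $S(0)=1$. By (F1), $\psi=1/S-1$ corresponds to a string with $R=\infty$. Taking $y=0$, $\varepsilon=1$ and $\alpha=0$ in (7) shows that $S\in\mathcal P$.

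Letting $\varepsilon\to0$ in (7) shows that $\mathcal P$ is stable under division by $1+\alpha\lambda$. Since $\phi/S$ is a limit of finite products of factors $(1+\alpha\lambda)^{-1}$, we get $\phi\in\mathcal P$. ∎

### Uniform approximation and the density conjecture

We first prove weak density for the operators (1). Their Poisson kernel at $(x,y)$ has characteristic function $e^{i\xi x}\varphi_\xi(y)$, where
$$
\varphi_\xi''=\xi^2\varphi_\xi a+\xi^2b^2\varphi_\xi-2i\xi b\varphi_\xi'.
$$
The function $\psi(\xi)=-\varphi_\xi'(0^+)+a(\{0\})\xi^2$ is continuous and satisfies $\operatorname{Re}\psi\ge0$ [K1, Theorem 3.1].

By [KS, Corollary 1.9], a bell-shaped probability density is the convolution of two probability measures:

- The first has a density that is completely monotone in $|x|$ on each half-line, and possibly an atom at $0$. It is the Poisson kernel of an operator (1) by [K2, Proposition 3.2].
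- The second is a weak limit of translates of finite convolutions of exponential and reflected exponential laws.

Insert beneath a given operator a layer $[0,\varepsilon)$ with $a=0$ and $b=r/\varepsilon$, where $r\in\mathbb R$. In the layer, the equation is $(\partial_y+i\xi r/\varepsilon)^2\varphi=0$. Solving it as in (7) shows that the characteristic function is multiplied by
$$
\frac{e^{-ir\xi}}{1-ir\xi+\varepsilon\psi(\xi)}.
$$
Let $\varepsilon\to0$, and note that translations are obtained by changing $x$. The weak closure of the Poisson kernels is therefore stable under translation and under convolution with exponential and reflected exponential laws. Hence it contains every bell-shaped probability density.

We now strengthen the convergence, for (1) and (2) together. For (2), write $\psi$ for $\psi(|\xi|^2)$. Let Poisson kernels $P_n$, with corresponding functions $\psi_n$, converge weakly to a bell-shaped probability density $f$. Fix $\delta>0$, and choose $\varepsilon_n>0$ with $\varepsilon_n\sup_{|\xi|\le n}|\psi_n|\to0$.

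Insert a bottom layer $[0,\varepsilon_n)$ with $a(dy)=\delta^2\varepsilon_n^{-2}dy$ and $b=0$. This multiplies the characteristic function of $P_n$ by
$$
\Bigl(\cosh(\delta|\xi|)+\varepsilon_n\psi_n\,\frac{\sinh(\delta|\xi|)}{\delta|\xi|}\Bigr)^{-1}.
$$
This factor converges to $1/\cosh(\delta|\xi|)$. It is also dominated by that function, because $\operatorname{Re}\psi_n\ge0$.

By Fourier inversion, the new Poisson kernels converge uniformly to $f*m_\delta$, where $m_\delta$ is the probability measure with Fourier transform $1/\cosh(\delta|\xi|)$. Since $f$ is continuous and vanishes at infinity, $f*m_\delta\to f$ uniformly as $\delta\to0$. A diagonal sequence of kernels thus converges uniformly to $f$, and in $L^1$ by Scheffé's lemma. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

### Central sections of even codimension

Let $h\in\mathcal B$ have a rapidly decreasing transform $\phi$. The measure $h_1(dt)=(4\pi t)^{-1}h(dt)$ is finite, and its transform $(4\pi)^{-1}\int_\lambda^\infty\phi$ is rapidly decreasing. We claim that $h_1\in\mathcal B$.

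Let $f$ and $w$ be the smooth densities of $\mu_h^1$ and $\mu_{h_1}^1$. In terms of $h$, we have $f(x)=q_{1,0}(x^2)$ and $w(x)=q_{3,0}(x^2)$. By (4), $f'=-2\pi xw$, and hence
$$
\bigl(x^{2k+1}w^{(2k)}\bigr)'=x^{2k}(xw)^{(2k+1)}=-\frac{x^{2k}}{2\pi}f^{(2k+2)}.
$$
The function $x^{2k+1}w^{(2k)}$ vanishes at $0$. It also vanishes at infinity, because scaling gives $|\partial_x^ng_t^3(x^2)|\le C_n|x|^{-3-n}$ uniformly in $t$.

If $w^{(2k)}$ had $k+1$ positive zeros, Rolle's theorem would give $k+2$ positive zeros of $f^{(2k+2)}$. This contradicts Proposition 3. Together with Lemma 2, this shows that $w$ is bell-shaped. Proposition 5 now gives $h_1\in\mathcal B$.

By induction, $h_j=(4\pi t)^{-j}h$ belongs to $\mathcal B$ and has a rapidly decreasing transform. If $d=m+2j$, the restriction of the density of $\mu_h^d$ to $\mathbb R^m$ is the density of $\mu_{h_j}^m$. Part 1 follows from Corollary 4.

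### Reduction for the counterexamples

Let $\rho=\operatorname{dist}(0,V)$. At radius $r>0$ in $V$, the Laplacian of the restricted density of $\mu_h^d$ equals
$$
W_h(r)=\int_{(0,\infty)}\bigl(\partial_tg_t^m(r^2)\bigr)\,g_t^{d-m}(\rho^2)\,h(dt).
$$
The integrand is continuous and vanishes as $t\to0$ and as $t\to\infty$. Strict signs of $W_h$ at finitely many radii therefore persist under weak approximation of $h$. By Proposition 6, it suffices to find some $h\in\mathcal B$, of any total mass, for which $W_h$ has at least $N$ sign changes.

### Central sections of odd codimension

Let $\rho=0$ and $d-m=2j+1$. Define
$$
\beta(t)=t^{-j-1/2}\int_0^t\frac{(t-s)^j}{j!}e^{-s}\,ds,\qquad\gamma(t)=g_t^m(1),\qquad\kappa(u)=\int_0^\infty\gamma'(t)\beta(ut)\,dt.
$$
Then $0<\beta(t)\le\min(t^{1/2},t^{-1/2})$, and $\gamma'$ is integrable. So $\kappa$ is continuous and tends to $0$ at both $0$ and $\infty$.

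For real $z$ with $|z|<1/2$, Fubini's theorem and integration by parts give
$$
\int_0^\infty\kappa(u)u^{z-1}du=z\int_0^\infty\gamma(t)t^{-z-1}dt\int_0^\infty\beta(t)t^{z-1}dt.
$$
All integrals converge absolutely, and the right side has the sign of $z$. Thus there are $u_\pm>0$ with $\kappa(u_-)<0<\kappa(u_+)$.

Put $K(u)=\sum_{i=1}^N\kappa(M^iu)$. As $M\to\infty$, we have $K(M^{-i}u_\pm)\to\kappa(u_\pm)$ for each $i$. Fix $M$ so large that $K$ has at least $N$ sign changes. For $\varepsilon>0$, set
$$
h_\varepsilon(t)=e^{-\varepsilon t}\,t^{j+1/2}\sum_{i=1}^N\beta(M^it).\tag{8}
$$
Its Laplace transform is
$$
\frac1{(\lambda+\varepsilon)^{j+1}}\sum_{i=1}^N\frac{M^{i/2}}{\lambda+\varepsilon+M^i},
$$
which belongs to $\mathcal B$. Since $g_t^m(r^2)=r^{-m}\gamma(t/r^2)$, dominated convergence gives
$$
(4\pi)^{j+1/2}r^mW_{h_\varepsilon}(r)\longrightarrow K(r^2)\qquad(\varepsilon\to0).
$$
For small $\varepsilon$, the function $W_{h_\varepsilon}$ therefore has at least $N$ sign changes.

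### Sections missing the centre

Let $\rho>0$. For $s>0$, let $e_s(dt)=C_se^{-st}dt$, with $C_s$ chosen so that $\nu_s(dt)=g_t^{d-m}(\rho^2)e_s(dt)$ is a probability measure. Every finite sum of the measures $e_s$ belongs to $\mathcal B$.

The section corresponding to $e_s$ is $F_s(z)=\int g_t^m(|z|^2)\nu_s(dt)$. It is smooth on $\mathbb R^m$, and $\Delta F_s(0)<0$.

The weight $g_t^{d-m}(\rho^2)$ is positive and bounded, so $\nu_s\to\delta_0$ weakly as $s\to\infty$. Hence $F_s\to\delta_0$ weakly, and $\Delta F_s(z)\to0$ for every $z\ne0$. Moreover,
$$
\sup_{|z|<r}\Delta F_s(z)\longrightarrow+\infty\qquad\text{for every }r>0.\tag{9}
$$
Indeed, $\int\chi\,\Delta F_s\to\Delta\chi(0)$ for every test function $\chi$. We can choose $\chi\ge0$ supported in $\{|z|<r\}$, with $\Delta\chi(0)=1$ and with $\int\chi$ arbitrarily small.

Suppose that $F$ is a finite sum of functions $F_s$, and that $\Delta F$ has the strict signs $-,+,-,\dots$ at radii $0<r_0<\dots<r_n$. A single $F_s$ has this property with $n=0$.

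For large $s$, $\Delta(F+F_s)$ has the same signs at these radii. By (9), it is positive at some radius smaller than $r_0$. It is also negative near the origin. Thus $F+F_s$ has the same property with $n+2$ in place of $n$. Induction completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

Here the Poisson kernel at height $y$ is the density of the exit position of the diffusion with generator $L/2$, started at $(0,y)$.

*Step 1: an oscillating weight.* Take $j=0$ in (8). As $M\to\infty$, the sum $\sum_l\beta(M^lt)$ tends to $\beta(1)>0$ at $t=M^{-i}$, and to $0$ at $t=M^{-i\pm1/2}$, for $1\le i\le N$. So for large $M$ and small $\varepsilon$, the function $v(t)=t^{-1/2}h_\varepsilon(t)$ satisfies
$$
v(t_{2i-1})>\max\{v(t_{2i-2}),v(t_{2i})\},\qquad i=1,\dots,N,\tag{10}
$$
for some points $0<t_0<\dots<t_{2N}$.

The same inequalities hold for averages of $v$ against bump functions supported in small disjoint intervals around the $t_i$. In this form they persist under weak approximation of $h_\varepsilon$. After normalising $h_\varepsilon$, Proposition 6 gives a tame coefficient $a$ and a height $y$ such that they hold for the law $h$ of
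$$
A=\tfrac12\int_0^{T_0}a(Y_s)\,ds.
$$
By (F2), $h$ has infinitely many exponential convolution factors. It therefore has a smooth bounded density on $\mathbb R$, vanishing on $(-\infty,0]$.

From now on let $v(t)=t^{-1/2}h(t)$. This function is bounded and continuous. By the mean value theorem for integrals, it satisfies (10) at suitable new points $t_i$.

*Step 2: the operator.* Fix a nonzero $c\in C_c^\infty((0,1))$ with $c\ge0$. For $\delta>0$ and $0<\eta<y$, put $c_\eta(z)=\eta+\eta^{-2}c(z/\eta)$ and
$$
L=\partial_{yy}+a(y)\bigl(\delta\partial_{x_1}^2+\partial_{x_1}+\partial_{x_2}^2\bigr)+c_\eta(y)\sum_{i=3}^d\partial_{x_i}^2.
$$
This operator has smooth bounded coefficients and is uniformly elliptic.

Let $C_\eta=\frac12\int_0^{T_0}c_\eta(Y_s)\,ds$. Given $Y$, the exit position is Gaussian, so the Poisson kernel is
$$
P(x)=\mathbb E\Bigl[g^1_{\delta A}\bigl((x_1-A)^2\bigr)\,g_A^1(x_2^2)\prod_{i=3}^dg^1_{C_\eta}(x_i^2)\Bigr].
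$$
It is strictly decreasing in each of $|x_2|,\dots,|x_d|$. Hence every strict local maximum of $p(s)=P(s,0,\dots,0)$ gives one of $P$.

The function $e^{-s/(2\delta)}p(s)$ is a Laplace transform in $s^2$, so $p$ is real analytic for $s>0$. It thus suffices to make $p$ satisfy (10). Write
$$
p(s)=\mathbb E\bigl[\Theta_s(A)(4\pi C_\eta)^{1-d/2}\bigr],\qquad\Theta_s(t)=(4\pi t)^{-1/2}g^1_{\delta t}\bigl((s-t)^2\bigr).
$$
For $s>0$, the function $\Theta_s$ is bounded and continuous.

*Step 3: choice of $\delta$.* For $s>0$, the measure $g^1_{\delta t}((s-t)^2)\,dt$ on $(0,\infty)$ has mass $1$, and it concentrates at $t=s$ as $\delta\to0$. Therefore $\mathbb E\Theta_s(A)\to(4\pi)^{-1/2}v(s)$. Fix $\delta$ so small that $s\mapsto\mathbb E\Theta_s(A)$ satisfies (10). This proves the theorem for $d=2$.

*Step 4: choice of $\eta$.* We have $C_\eta=\eta T_0/2+C_\eta'$, where
$$
C_\eta'=\tfrac12\int_{T_\eta}^{T_0}\eta^{-2}c(Y_s/\eta)\,ds.
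$$
By the strong Markov property, $C_\eta'$ is independent of the path up to $T_\eta$. By Brownian scaling, its law is that of a variable $C$ not depending on $\eta$. By (F2) and (F3), the Laplace transform of $C$ is rapidly decreasing, so all negative moments of $C$ are finite.

As $\eta\to0$, we have $\frac12\int_0^{T_\eta}a(Y_s)\,ds\to A$ and $\eta T_0\to0$ almost surely. Thus $(A,C_\eta)$ converges in law to $(A,C)$ with independent coordinates. Since $C_\eta\ge C_\eta'$, the variables $C_\eta^{1-d/2}$ are uniformly integrable. Consequently, for every $s>0$,
$$
p(s)\longrightarrow\mathbb E\Theta_s(A)\cdot\mathbb E(4\pi C)^{1-d/2}.
$$
For small $\eta$, the function $p$ therefore satisfies (10). ∎

## References

[H] I. I. Hirschman, Jr., *Hankel transforms and variation diminishing kernels*, Bull. Amer. Math. Soc. 66 (1960), 40–42.

[JS] W. Jedidi, T. Simon, *Diffusion hitting times and the bell-shape*, Statist. Probab. Lett. 102 (2015), 38–41.

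[K1] M. Kwaśnicki, *Poisson kernels on the half-plane are bell-shaped*, Bull. London Math. Soc. 58 (2026), e70303; arXiv:2501.16068.

[K2] M. Kwaśnicki, *Bell-shaped functions are Poisson kernels*, arXiv:2610.01717.

[KM] M. Kwaśnicki, J. Mucha, *Extension technique for complete Bernstein functions of the Laplace operator*, J. Evol. Equ. 18 (2018), 1341–1379.

[KS] M. Kwaśnicki, T. Simon, *Characterisation of the class of bell-shaped functions*, Math. Z. 301 (2022), 2659–2683.

[PS] G. Pólya, G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976.

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[W] J. Wszoła, *Characterisation of first passage locations for two-dimensional lattice random walks*, arXiv:2611.19928.

[Y] M. Yamazato, *Hitting time distributions of single points for 1-dimensional generalized diffusion processes*, Nagoya Math. J. 119 (1990), 143–172.
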